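\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A converse to the Milnor--Wood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Milnor--Wood inequality bounds the normalized rotation number of a word $w$, in any symplectic representation of a free group, by the stable commutator length of $w$. We prove a converse. For every $w$ there is a representation in some $\Sp(2n,\ZZ)$ that attains the bound up to a factor $O(\log|w|)$, and for a random $w$ there is one that attains it up to a factor $8$. The main step is that every rational cocycle bounded by $1/4$, on a finite set of any size, is the normalized Maslov index of a family of Lagrangians. As an application, we bound Morse numbers below by the simplicial norm for manifolds mapping to products of doubles of free groups.
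\end{abstract}

\maketitle

\section{Introduction.}
Let $F$ be a free group of finite rank $r\geq2$ with a fixed basis. A \emph{letter} is a basis element or its inverse, and $|w|$ is the length of $w\in F$. Symplectic vector spaces are real and finite dimensional. We write $\sgn A$ for the signature of a real symmetric matrix $A$, and in particular for the sign of a real number.

\subsection{}
Three Lagrangians in a symplectic space of dimension $2n$ have a Maslov index $\tau(l_1,l_2,l_3)\in[-n,n]$. Given a representation $\rho\colon F\to\Sp(2n,\RR)$, one obtains from this index a \emph{rotation number} $\rot_\rho(w)$ for each $w\in[F,F]$ (see \cite{BG}, and section \ref{sec:rot} below). We normalize it so that the inequality of Milnor and Wood \cite{Mi,Wo}, in its symplectic form, reads
\begin{equation}\label{MW}
|\rot_\rho(w)|\leq\scl(w)
\end{equation}
for all $n$. Here $\scl(w)$ is the \emph{stable commutator length}: the limit of $g_j/j$, where $g_j$ is the least number of commutators whose product is $w^j$.

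The proof of \eqref{MW} uses only that $\tau/n$ is an invariant cocycle bounded by $1$. We address two questions about what is lost in this way:
\begin{itemize}
\item[(i)] Which bounded cocycles are of the form $\tau/n$?
\item[(ii)] For a given $w$, how much of $\scl(w)$ can a rotation number detect?
\end{itemize}

Question (ii) lies behind two lines of work. The first is the search for geometric quasimorphisms that compute $\scl$. Calegari \cite{Ca} showed that a Fuchsian representation gives equality in \eqref{MW} when $w$ virtually bounds an immersed surface. Burger, Iozzi and Wienhard \cite{BIW} studied the case of equality for boundaries of surfaces in any rank, and Calegari and Walker \cite{CW1} studied extremal rotation numbers of words in homeomorphisms of the circle. The second is Gromov's comparison of Morse numbers with the simplicial norm \cite[\S8$\frac12$]{Gr}, where flat bundles supply lower bounds; see \ref{intro:Morse}. We know of no earlier lower bound for $\sup_\rho\rot_\rho(w)$ in terms of $\scl(w)$ that applies to all words, or to random ones.

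\subsection{}
In section \ref{sec:sig} we answer question (i) up to a universal constant. A \emph{cocycle} on a set $S$ is an alternating function $c\colon S^3\to\RR$ such that
$$c(a,b,d)=c(o,a,b)+c(o,b,d)+c(o,d,a)\qquad\text{for all }o,a,b,d\in S.$$

\begin{thm}\label{thm:cocycle}
Let $c$ be a cocycle on a finite set $S$ with values in $\QQ\cap[-1,1]$. For some $n$ there are pairwise transverse Lagrangians $l_a\subset\RR^{2n}$, $a\in S$, such that
$$\tau(l_a,l_b,l_d)=\tfrac n4\,c(a,b,d)\qquad\text{for all }a,b,d\in S.$$
\end{thm}

\begin{rem}
The point is that the constant does not depend on the size of $S$. Direct sums of lines in planes would only give averages of cyclic orders, and there are tournaments that are almost uncorrelated with every order \cite{EM}. Our Lagrangians are graphs of matrices that do not commute.
\end{rem}

\subsection{}
Sections \ref{sec:turns}--\ref{sec:random} concern question (ii). Call a symplectic representation \emph{split} if each element of its image preserves each of two transverse real Lagrangians, which may depend on the element.

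\subsubsection{}
For arbitrary words we lose a logarithm. Recall that $\scl(w)\geq\frac12$ for every non-trivial $w\in[F,F]$ \cite{DH}.

\begin{thm}\label{thm:all}
For every non-trivial $w\in[F,F]$ there are $n$ and a split representation $\rho\colon F\to\Sp(2n,\ZZ)$ such that
\begin{equation}\label{eq:all}
\rot_\rho(w)\geq\frac{\scl(w)}{44\,\big\lceil\log_2\big(|w|/\scl(w)\big)\big\rceil}.
\end{equation}
\end{thm}

\subsubsection{}
For almost all words we lose only a constant.

\begin{thm}\label{thm:random}
Let $w$ be chosen uniformly among the elements of $[F,F]$ of even length $N$. With probability tending to $1$ as $N\to\infty$, there are $n$ and a split representation $\rho\colon F\to\Sp(2n,\ZZ)$ such that
\begin{equation}\label{eq:random}
\rot_\rho(w)\geq\tfrac18\scl(w).
\end{equation}
\end{thm}

\begin{rem}
Thus the order of magnitude in question (ii) is determined for random words, and determined up to a logarithm in the worst case. We do not know whether the logarithm in \eqref{eq:all} can be removed. We have not tried to optimize the constants, or the dimension $n$, which is very large.
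\end{rem}

\subsubsection{}
Here is an outline of the proofs. A ping-pong construction turns the Lagrangians of Theorem \ref{thm:cocycle} into a representation that counts subwords of length $2$, with arbitrarily prescribed signs (section \ref{sec:turns}). To count subwords of length about $m$, we pass to a finite cover of large girth and keep each edge with probability about $1/m$ (section \ref{sec:subwords}). The functions so obtained are combinations of Brooks' counting quasimorphisms \cite{Br}. Finally, an arbitrary quasimorphism decomposes into such functions, one for each dyadic length, and only logarithmically many lengths matter (section \ref{sec:all}). For a random word a single length suffices (section \ref{sec:random}).

\subsection{}\label{intro:Morse}
In section \ref{sec:Morse} we deduce lower bounds for the number of critical points of a Morse function. Manin, Tshishiku and Weinberger \cite{MTW} have recently taken up Gromov's questions on this subject, and proved linear lower bounds for locally symmetric spaces of groups with discrete series. Our targets are products of doubles of free groups, for which the flat bundles first have to be constructed.

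\section{The Rotation Number.}\label{sec:rot}

\subsection{Preliminaries.}\label{sec:prelim}
Let $l_1,\ldots,l_m$ be Lagrangians in a symplectic space $(V,\omega)$ of dimension $2n$. Following Thomas \cite{Th}, we take $\tau(l_1,\ldots,l_m)$ to be the signature of the quadratic form
\begin{equation}\label{form}
v\mapsto\sum_{i>j}\omega(v_i,v_j)\qquad\text{on}\qquad
\Big\{v\in\bigoplus_i l_i\ \Big|\ \sum_i v_i=0\Big\}.
\end{equation}
This is Kashiwara's index \cite{LV}. It is visibly invariant under $\Sp(V)$ and additive in direct sums, and it changes sign with $\omega$. We use the following facts from \cite[\S\S2, 4, 5]{Th}. The index is invariant under cyclic permutations and changes sign when the order is reversed; it satisfies
$$\tau(l_1,\ldots,l_m)=\tau(l_1,\ldots,l_k)+\tau(l_1,l_k,\ldots,l_m);$$
and $|\tau(l_1,l_2,l_3)|\leq n$. Cutting a quadrilateral along its two diagonals shows that the triple index is a cocycle. By induction, for any Lagrangian $l_*$,
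\begin{equation}\label{cone}
\tau(l_1,\ldots,l_m)=\sum_{i\in\ZZ/m\ZZ}\tau(l_*,l_i,l_{i+1}),
\qquad \tau(l_*,l,l')=-\tau(l_*,l',l).
\end{equation}

On $\RR^{2n}=\RR^n\oplus\RR^n$ we use the form $\omega((x,y),(x',y'))=x\cdot y'-y\cdot x'$. Put $l_\infty=0\oplus\RR^n$, and let $l_A$ be the graph of a symmetric matrix $A$. Then
\begin{equation}\label{graphs}
\tau(l_A,l_\infty,l_B)=\sgn(A-B).
\end{equation}
Indeed, the space in \eqref{form} consists of the triples $(-x,-Ax)$, $(0,(A-B)x)$, $(x,Bx)$, and the form is $x\cdot(A-B)x$.

A function $f\colon F\to\RR$ is a \emph{quasimorphism} if its \emph{defect}
$$D(f)=\sup_{g,h}|f(gh)-f(g)-f(h)|$$
is finite. Then $\bar f(g)=\lim f(g^j)/j$ exists, and $|\bar f(g)-f(g^j)/j|\leq D(f)/j$ for all $j\geq1$. We call $f$ \emph{homogeneous} if $f=\bar f$, and \emph{odd} if $f(g^{-1})=-f(g)$. A homogeneous quasimorphism is odd and constant on conjugacy classes.

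\subsection{Definitions.}

\subsubsection{\bf Definition}
Let $\rho\colon F\to\Sp(V)$ be a representation and $l\subset V$ a Lagrangian; abbreviate $\rho(g)l$ to $gl$. For a product of letters $g=s_1\cdots s_m$ put
$$f_{\rho,l}(g)=\tau(l,\ s_1l,\ s_1s_2l,\ \ldots,\ s_1\cdots s_ml).$$

By \eqref{cone} this is unchanged by inserting $ss^{-1}$, so it depends only on $g\in F$. By \eqref{cone} and invariance,
\begin{equation}\label{primitive}
f_{\rho,l}(gh)=f_{\rho,l}(g)+f_{\rho,l}(h)+\tau(l,gl,ghl).
\end{equation}
So $f_{\rho,l}$ is an odd quasimorphism of defect at most $n$. It vanishes on letters.

\subsubsection{\bf Definition}
For $w\in[F,F]$ put $\rot_\rho(w)=\bar f_{\rho,l}(w)/(4n)$.

\begin{lemma}\label{lem:rot}
The number $\rot_\rho(w)$ is independent of $l$ and satisfies \eqref{MW}.
\end{lemma}

\begin{proof}
Given another Lagrangian $l'$, the function $\beta(g)=\tau(l,gl,gl',l')$ is odd and bounded. Translate the quadrilateral defining $\beta(s_i)$ by $s_1\cdots s_{i-1}$ and apply \eqref{cone}. The sum over $i$ telescopes to give
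$$f_{\rho,l}(g)-f_{\rho,l'}(g)=\sum_{i=1}^m\beta(s_i)-\beta(g).$$
The sum on the right is a homomorphism in $g$, so it vanishes on $[F,F]$. This proves the first statement. If $w^j$ is a product of $g_j$ commutators, then \eqref{primitive} and oddness give $|f_{\rho,l}(w^j)|\leq4g_jn$, which proves the second.
\end{proof}

\subsubsection{\bf Definition}
Let $\KK$ be the closure, under pointwise convergence, of the set of functions $f_{\rho,l}/n$, where $n\geq1$, the representation $\rho\colon F\to\Sp(2n,\ZZ)$ is split, and $l\subset\RR^{2n}$ is a Lagrangian.

\begin{lemma}\label{lem:K}
The set $\KK$ is convex. If $f\in\KK$, $w\in[F,F]$ and $x<\bar f(w)/4$, then $\rot_\rho(w)>x$ for some split $\rho\colon F\to\Sp(2n,\ZZ)$.
\end{lemma}

\begin{proof}
Let $(\rho_i,l_i)$ have dimension $2n_i$, and put $f_i=f_{\rho_i,l_i}/n_i$, for $i=1,2$. The direct sum of $an_2$ copies of the first pair and $bn_1$ copies of the second is split, and yields the function $(af_1+bf_2)/(a+b)$. Hence $\KK$ is convex.

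Every $f\in\KK$ has defect at most $1$. So $f\mapsto\bar f(w)$ is the uniform limit on $\KK$ of the continuous functions $f\mapsto f(w^j)/j$, and is itself continuous. The second statement follows.
\end{proof}

\section{Prescribing Signatures; Proof of Theorem \ref{thm:cocycle}.}\label{sec:sig}

By \eqref{graphs}, the problem is to prescribe the signatures of all the differences in a family of symmetric matrices.

\begin{prop}\label{prop:sig}
Let $S$ be a non-empty finite set, let $t\colon S\times S\to\{-1,0,1\}$ be antisymmetric, and put $n=2^{|S|+1}$. There are symmetric integer $n\times n$ matrices $A_a$, $a\in S$, such that for $a\neq b$:
\begin{itemize}
\item[1.] every eigenvalue of $A_a-A_b$ has absolute value at least $3$;
\item[2.] $\sgn(A_a-A_b)=\frac n4\,t(a,b)$.
\end{itemize}
\end{prop}

We may take $S=\{1,\ldots,N\}$. The next lemma is a standard variant of the Jordan--Wigner construction; matrices with such mixed commutation rules are used in non-commutative probability \cite{Sp,Bi}.

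\begin{lemma}\label{lem:JW}
Let $G$ be a graph with vertex set $S$. There are symmetric integer matrices $X_a$ of size $2^N$ such that $X_a^2=1$ and, for $a\neq b$, the matrices $X_a$ and $X_b$ commute if $a,b$ are adjacent and anticommute otherwise. Moreover $X_a$ and $X_aX_b$ have trace zero.
\end{lemma}

\begin{proof}
Let $X_b$ act on $(\RR^2)^{\otimes N}$ as the tensor product whose $b$th factor is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, whose $a$th factor is $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ when $a<b$ and $a$ is not adjacent to $b$, and whose other factors are $1$. For $a<b$, corresponding factors of $X_a$ and $X_b$ commute, except that the $a$th factors anticommute when $a,b$ are not adjacent. The $b$th factor of $X_b$, and that of $X_aX_b$, has trace zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sig}]
For $\epsilon=\pm1$, let $G^\epsilon$ be the graph in which $a\neq b$ are adjacent when $t(a,b)=\epsilon\sgn(a-b)$. Let $X_a^\epsilon$ be the matrices given by Lemma \ref{lem:JW} for this graph, and put
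$$A_a^\epsilon=3N\,X_a^\epsilon+3\epsilon a,\qquad A_a=A_a^{+1}\oplus A_a^{-1}.$$
Fix $a\neq b$ and $\epsilon$, and put $d=3\epsilon(a-b)$, so that $3\leq|d|\leq3N-3$.

Suppose $a,b$ are not adjacent in $G^\epsilon$. Then $X_a^\epsilon-X_b^\epsilon$ has square $2$ and trace zero. So $A_a^\epsilon-A_b^\epsilon$ has the eigenvalues $d\pm3\sqrt2N$ with equal multiplicities, and its signature is $0$.

Suppose they are adjacent. By the trace conditions, the four joint eigenspaces of $X_a^\epsilon$ and $X_b^\epsilon$ have equal dimensions. So $A_a^\epsilon-A_b^\epsilon$ has the eigenvalues $d\pm6N$, each with multiplicity $2^{N-2}$, and $d$ with multiplicity $2^{N-1}$. Its signature is $2^{N-1}\sgn d=\frac n4\,t(a,b)$.

In both cases part 1 holds. For part 2, note that $a,b$ are adjacent in exactly one of the two graphs if $t(a,b)\neq0$, and in neither if $t(a,b)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cocycle}.}
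Fix $o\in S$ and put $t(a,b)=-c(o,a,b)$. Let $q$ be a common denominator of the values of $t$. For $1\leq j\leq q$, let $t_j$ equal $\sgn t$ where $q|t|\geq j$, and $0$ elsewhere. Then $t$ is the average of the $t_j$. Apply Proposition \ref{prop:sig} to each $t_j$ and take the direct sum. We obtain matrices $A_a$ of some size $n$, with invertible differences and $\sgn(A_a-A_b)=\frac n4t(a,b)$. Their graphs $l_a$ are pairwise transverse, and \eqref{graphs} gives
$$\tau(l_\infty,l_a,l_b)=-\sgn(A_a-A_b)=\tfrac n4\,c(o,a,b).$$
Now apply \eqref{cone} with $l_*=l_\infty$. \qed

\section{Counting Turns.}\label{sec:turns}

In this section $\Phi$ is a free group with a finite basis, and $S$ is its set of letters. The definition of $f_{\rho,l}$ applies to $\Phi$ as it does to $F$.

\begin{prop}\label{prop:turns}
Let $t\colon S\times S\to\{-1,0,1\}$ be antisymmetric. There is a split representation $\gamma\colon\Phi\to\Sp(2n,\ZZ)$ such that, for every reduced word $e_1\cdots e_m$,
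\begin{equation}\label{turns}
f_{\gamma,l_\infty}(e_1\cdots e_m)=\frac n4\sum_{i=1}^{m-1}t(e_i^{-1},e_{i+1}).
\end{equation}
\end{prop}

\begin{proof}
Take the matrices $A_e$, $e\in S$, of Proposition \ref{prop:sig}. The maps $T_A(x,y)=(x,y+Ax)$, for $A$ symmetric, and $J(x,y)=(y,-x)$ are symplectic. For $e$ in the basis put
$$\gamma(e)=T_{A_e}\,J\,T_{-A_{e^{-1}}}\in\Sp(2n,\ZZ).$$
Since $J^{-1}=-J$, this formula holds up to sign for every letter $e$. Therefore
$$\gamma(e)l_\infty=l_{A_e},\qquad
\gamma(e)l_Z=l_{Z'}\quad\text{with}\quad Z'=A_e-(Z-A_{e^{-1}})^{-1},$$
whenever the inverse exists.

Let $U_e$ be the set of $l_Z$ with $\|Z-A_e\|\leq1$ in the operator norm. Suppose $e'\neq e^{-1}$ and $l_Z\in U_{e'}$. By part 1 of Proposition \ref{prop:sig}, the matrix $A_{e^{-1}}-Z$ has the same signature as $A_{e^{-1}}-A_{e'}$, and its eigenvalues have absolute value at least $2$. In particular
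\begin{equation}\label{pingpong}
\gamma(e)U_{e'}\subset U_e\qquad\text{if }e'\neq e^{-1}.
\end{equation}
By induction, if the reduced word $h$ begins with $e'$, then $\gamma(h)l_\infty=l_Z$ for some $l_Z\in U_{e'}$. If $eh$ is also reduced, then \eqref{primitive} and \eqref{graphs} give
\begin{align*}
f_{\gamma,l_\infty}(eh)-f_{\gamma,l_\infty}(h)
&=\tau\big(\gamma(e^{-1})l_\infty,\ l_\infty,\ \gamma(h)l_\infty\big)\\
&=\sgn(A_{e^{-1}}-Z)=\tfrac n4\,t(e^{-1},e').
\end{align*}
This proves \eqref{turns}.

To see that $\gamma$ is split, it is enough to consider a non-trivial cyclically reduced word $h=e_1\cdots e_m$. By \eqref{pingpong}, $\gamma(h)$ maps $U_{e_1}$ into itself, and $\gamma(h)^{-1}$ maps $U_{e_m^{-1}}$ into itself. By Brouwer's theorem $\gamma(h)$ fixes a Lagrangian in each of these two balls. Since $e_1\neq e_m^{-1}$, the two Lagrangians are transverse, again by part 1 of Proposition \ref{prop:sig}.
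\end{proof}

\section{Counting Subwords.}\label{sec:subwords}

\subsection{}
Let $\psi\colon F\to\{-1,0,1\}$ be odd and let $0<p\leq1$. For a reduced word $g=s_1\cdots s_m$ put
\begin{equation}\label{fpsi}
f_{\psi,p}(g)=\frac14\sum_{1\leq i<j\leq m}p^2(1-p)^{j-i-1}\,\psi(s_i\cdots s_j),
\end{equation}
with the convention $0^0=1$.

\begin{prop}\label{prop:count}
The function $f_{\psi,p}$ belongs to $\KK$.
\end{prop}

\begin{proof}
Fix $R\geq2$. Since $\KK$ is closed, it suffices to find an element of $\KK$ that agrees with $f_{\psi,p}$ on all words of length at most $R$.

Choose a finite quotient $\Omega$ of $F$ whose kernel contains no non-trivial element of length at most $2R$. Its Cayley graph has an oriented edge $(x,s)$ from $x$ to $xs$ for each $x\in\Omega$ and each letter $s$; the inverse edge is $(xs,s^{-1})$. A reduced path of length at most $R$ has distinct vertices and is determined by its endpoints.

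Let $\Phi$ be the free group whose letters are the oriented edges. Put $t(e^{-1},e')=\psi(u)$ if there is a reduced path with first edge $e$, last edge $e'$, and label $u$ with $2\leq|u|\leq R$. Such a path is unique. If there is none, put $t(e^{-1},e')=0$. Reversing paths shows that $t$ is antisymmetric. Let $\gamma\colon\Phi\to\Sp(2n,\ZZ)$ be given by Proposition \ref{prop:turns}.

Let $M$ be a set of unoriented edges, which we call \emph{marked}. For $x\in\Omega$ and $g\in F$, let $h_M(x,g)\in\Phi$ be the product of the marked edges, in order, along the path from $x$ with label $g$. Then
$$h_M(x,gg')=h_M(x,g)\,h_M(xg,g').$$
So we may define $\rho_M\colon F\to\Sp(2n|\Omega|,\ZZ)$, acting on functions $v\colon\Omega\to\RR^{2n}$, by
$$(\rho_M(g)v)(x)=\gamma(h_M(x,g))\,v(xg).$$

This representation is split. Indeed, given $g$, consider an orbit $x,xg,\ldots,xg^{d-1}$ of length $d$ in $\Omega$. Choose transverse Lagrangians $l^\pm$ preserved by $\gamma(h_M(x,g^d))$, and assign $\gamma(h_M(x,g^i))^{-1}l^\pm$ to the point $xg^i$. Doing this for every orbit and summing over $\Omega$ gives two transverse Lagrangians preserved by $\rho_M(g)$.

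Let $L$ be the Lagrangian of functions with values in $l_\infty$. Then $\rho_M(g)L$ is the direct sum over $x$ of the $\gamma(h_M(x,g))l_\infty$. The polygon that defines $f_{\rho_M,L}(g)$ is therefore a direct sum over $x$ of polygons in $\RR^{2n}$. In each summand an unmarked edge merely repeats a vertex, which has no effect by \eqref{cone}. Thus
\begin{equation}\label{induced}
f_{\rho_M,L}(g)=\sum_{x\in\Omega}f_{\gamma,l_\infty}(h_M(x,g)).
\end{equation}

Now mark the edges independently, each with probability $p$. Let $g=s_1\cdots s_m$ be reduced, with $m\leq R$. The path from $x$ with label $g$ uses $m$ distinct unoriented edges, so its marked edges form a reduced word in $\Phi$. By \eqref{turns}, the term of \eqref{induced} indexed by $x$ is $\frac n4\sum\psi(s_i\cdots s_j)$, summed over the pairs $i<j$ of consecutive marked positions. A given pair occurs with probability $p^2(1-p)^{j-i-1}$. Hence the expectation of $f_{\rho_M,L}/(n|\Omega|)$ agrees with $f_{\psi,p}$ at $g$. This expectation lies in $\KK$ by Lemma \ref{lem:K}.
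\end{proof}

\subsection{\bf Definition}
Let $w\in F$ be non-trivial. Take a cyclically reduced conjugate of $w$, of length $N$, and extend it to a periodic sequence of letters $(s_i)_{i\in\ZZ}$. For a reduced word $u$ of length $m\geq1$, let $C_u$ be the number of $i\in\ZZ/N\ZZ$ with $s_i\cdots s_{i+m-1}=u$. Define
$$z_m(w)=\frac12\sum_{|u|=m}|C_u-C_{u^{-1}}|.$$

\begin{lemma}\label{lem:z}
We have $z_m(w)\leq z_{m+1}(w)\leq|w|$, and $z_1(w)=0$ if $w\in[F,F]$. If $\psi$ is an odd real function on the words of length $m$, then
$$\Big|\sum_{|u|=m}\psi(u)C_u\Big|\leq z_m(w)\max|\psi|.$$
For $\psi(u)=\sgn(C_u-C_{u^{-1}})$ the sum equals $z_m(w)$.
\end{lemma}

\begin{proof}
We have $C_u-C_{u^{-1}}=\sum_s(C_{us}-C_{(us)^{-1}})$, summed over the letters $s$ for which $us$ is reduced. This gives monotonicity. The upper bound holds because $\sum_{|u|=m}C_u=N$, and the numbers $C_s-C_{s^{-1}}$ are the exponent sums of $w$. Finally, $\sum\psi(u)C_u=\frac12\sum\psi(u)(C_u-C_{u^{-1}})$ for odd $\psi$.
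\end{proof}

\begin{prop}\label{prop:lower}
Let $w\in[F,F]$ be non-trivial and let $m\geq2$. There is a split representation $\rho\colon F\to\Sp(2n,\ZZ)$ with
$$\rot_\rho(w)\geq\frac{z_m(w)}{44\,m}.$$
\end{prop}

\begin{proof}
If $z_m(w)=0$, the trivial representation will do. Otherwise put $\psi(u)=\sgn(C_u-C_{u^{-1}})$ for all $u\neq1$, and $p=1/(m-1)$. We may assume that $w$ is cyclically reduced. Evaluate \eqref{fpsi} at $w^j$, divide by $j$, and let $j\to\infty$. By dominated convergence and Lemma \ref{lem:z},
$$\bar f_{\psi,p}(w)=\frac14\sum_{k\geq2}p^2(1-p)^{k-2}z_k(w)\geq\frac14\,p(1-p)^{m-2}z_m(w).$$
Since $(1-p)^{m-2}\geq\exp(-1)>16/44$, we get $\bar f_{\psi,p}(w)/4>z_m(w)/(44m)$. Apply Proposition \ref{prop:count} and Lemma \ref{lem:K}.
\end{proof}

\section{Arbitrary Words \eqref{eq:all}.}\label{sec:all}

We use Bavard's duality theorem \cite{Ba}: for $w\in[F,F]$, the number $\scl(w)$ is the supremum of $|\varphi(w)|/(2D(\varphi))$ over the homogeneous quasimorphisms $\varphi$ with $D(\varphi)>0$.

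\begin{prop}\label{prop:upper}
For non-trivial $w\in[F,F]$,
$$\scl(w)\leq\frac12\sum_{k\geq1}\frac{z_{2^k}(w)}{2^k}.$$
\end{prop}

\begin{proof}
We may assume that $w$ is cyclically reduced, of length $N$. Let $\varphi$ be a homogeneous quasimorphism, and put
$$\varphi_m=\frac1m\sum_{i\in\ZZ/N\ZZ}\varphi(s_i\cdots s_{i+m-1})=\frac1m\sum_{|u|=m}\varphi(u)C_u.$$
By Lemma \ref{lem:z}, $\varphi_1=0$. The word $s_i\cdots s_{i+m-1}$ is the $\lfloor m/N\rfloor$th power of a conjugate of $w$, followed by fewer than $N$ letters. So $\varphi$ takes on it the value $\lfloor m/N\rfloor\varphi(w)$, up to an error bounded independently of $m$. Hence $\varphi_m\to\varphi(w)$.

For a reduced word $uv$ with $|u|=|v|=m$, put $\psi(uv)=\varphi(uv)-\varphi(u)-\varphi(v)$. This function is odd and bounded by $D(\varphi)$, and
$$\varphi_{2m}-\varphi_m=\frac1{2m}\sum_{|u|=2m}\psi(u)C_u.$$
By Lemma \ref{lem:z}, $|\varphi_{2m}-\varphi_m|\leq D(\varphi)z_{2m}(w)/(2m)$. Sum over $m=1,2,4,\ldots$ and apply Bavard's theorem.
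\end{proof}

\subsection{Proof of Theorem \ref{thm:all}.}
Put $K=\lceil\log_2(|w|/\scl(w))\rceil$. Proposition \ref{prop:upper} and Lemma \ref{lem:z} give $\scl(w)\leq|w|/2$, so $K\geq1$. They also give
$$2\scl(w)\leq\sum_{k=1}^K\frac{z_{2^k}(w)}{2^k}+\frac{|w|}{2^K}\leq\sum_{k=1}^K\frac{z_{2^k}(w)}{2^k}+\scl(w).$$
Therefore $z_m(w)/m\geq\scl(w)/K$ for some $m=2^k\geq2$. Apply Proposition \ref{prop:lower}. \qed

\section{Random Words \eqref{eq:random}.}\label{sec:random}

We need two known results, in both of which $N\to\infty$ through even integers. By Sharp's local limit theorem \cite{Sh}, the proportion of the elements of length $N$ that lie in $[F,F]$ is asymptotic to a positive constant times $N^{-r/2}$. By the random rigidity theorem of Calegari and Walker \cite{CW2}, if $w$ is uniform among the elements of $[F,F]$ of length $N$, then
\begin{equation}\label{rigidity}
\scl(w)\,\frac{\log N}N\longrightarrow\frac{\log(2r-1)}6\qquad\text{in probability}.
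\end{equation}
The relevant length of subwords below is the same as in their work.

\begin{lemma}\label{lem:random}
Fix $0<\varepsilon<\frac15$ and put $m=\lceil(1+\varepsilon)\log N/\log(2r-1)\rceil$. Let $w$ be uniform among all elements of $F$ of length $N$. Then $z_m(w)\geq(1-5\varepsilon)N$, except with probability exponentially small in $N$.
\end{lemma}

\begin{proof}
Write $w=s_1\cdots s_N$ as a reduced word, and consider the windows $u_i=s_i\cdots s_{i+m-1}$ for $1\leq i\leq N-m+1$. Call $j$ a \emph{partner} of $i$ if $u_j=u_i^{-1}$. The two windows are then disjoint, since their overlap would be a non-trivial reduced word equal to its own inverse.

Suppose more than $\varepsilon N$ indices have a partner to their left. Looking at residues modulo $m$, we find $q=\lceil\varepsilon N/m\rceil$ of them whose windows are pairwise disjoint. Fix these $q$ indices and a partner for each, and reveal the letters of $w$ from left to right. Each of the $qm$ letters in the chosen windows is prescribed by an earlier letter, and takes the prescribed value with conditional probability at most $1/(2r-1)$. So for large $N$ our supposition has probability at most
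$$\binom NqN^q(2r-1)^{-qm}\leq\Big(\frac{3m}{\varepsilon N^\varepsilon}\Big)^q\leq N^{-\varepsilon q/2},$$
which is exponentially small. Replacing $w$ by $w^{-1}$ gives the same bound for partners to the right.

Write $w=aw'a^{-1}$ without cancellation, with $w'$ cyclically reduced. If $|a|\geq\varepsilon N$, then the last $\lceil\varepsilon N\rceil$ letters are prescribed by earlier ones. This too has exponentially small probability.

Assume that none of these events occurs. Let $C'_u$ be the number of windows equal to $u$. Then $\frac12\sum_{|u|=m}|C'_u-C'_{u^{-1}}|$ is at least the number of indices without a partner, which is at least $N-m-2\varepsilon N$. To pass from $C'_u$ to $C_u$ we delete at most $2|a|$ windows and add fewer than $m$. Hence $z_m(w)\geq N-2m-4\varepsilon N$, and this is at least $(1-5\varepsilon)N$ for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}.}
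Take $\varepsilon=1/200$. By Sharp's theorem, the exceptional probability in Lemma \ref{lem:random} still tends to $0$ after conditioning on $w\in[F,F]$. By Proposition \ref{prop:lower} and \eqref{rigidity}, with probability tending to $1$ there is a split $\rho\colon F\to\Sp(2n,\ZZ)$ with
$$\rot_\rho(w)\geq\frac{(1-5\varepsilon)N}{44\,m}\geq\frac6{44}\cdot\frac{1-5\varepsilon}{(1+\varepsilon)(1+2\varepsilon)}\,\scl(w)\geq\frac18\scl(w).$$
This is \eqref{eq:random}. \qed

\section{Relation to Morse Complexity.}\label{sec:Morse}

\subsection{}
For non-trivial $w\in[F,F]$, let $\Gamma_w=F*_{\langle w\rangle}F$ be the double of $F$ along $w$. By the Mayer--Vietoris sequence, $H_2(\Gamma_w;\ZZ)$ is infinite cyclic; let $\alpha_w$ be a generator. Write $\|\cdot\|_1$ for the simplicial norm. Put $\lambda(w)=8$ if \eqref{eq:random} holds for some split $\rho$, and
$$\lambda(w)=44\,\big\lceil\log_2\big(|w|/\scl(w)\big)\big\rceil$$
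otherwise. By Theorem \ref{thm:random}, $\lambda(w)=8$ for almost all long words.

\begin{thm}\label{thm:Morse}
Let $w_1,\ldots,w_k\in[F,F]$ be non-trivial. Let $W$ be a closed oriented smooth manifold of dimension $2k$ with a map $\phi\colon W\to B\Gamma_{w_1}\times\cdots\times B\Gamma_{w_k}$. Then every Morse function on $W$ has at least
$$\frac{\|\phi_*[W]\|_1}{(2k)!\;\lambda(w_1)\cdots\lambda(w_k)}$$
critical points of index $k$.
\end{thm}

\begin{rem}
For random words the constant depends only on $k$. No such inequality holds for arbitrary targets: a product of two closed fibred hyperbolic $3$-manifolds has covers of unbounded simplicial volume and bounded Morse number.
\end{rem}

The deduction from Theorem \ref{thm:all} follows the argument that Gromov \cite[\S8$\frac12$]{Gr} uses for products of surfaces.

\subsection{Recollections.}\label{sec:recall}
Let $\HH$ be a flat complex vector bundle on $W$ with a parallel non-degenerate hermitian form. Choose an orthogonal splitting $\HH=\HH^+\oplus\HH^-$ into positive and negative definite subbundles. The twisted signature theorem \cite{At,Lu,Me} says that the intersection form on $H^k(W;\HH)$, multiplied by $\sqrt{-1}$ if $k$ is odd, has signature
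\begin{equation}\label{twisted}
\pm\Big\langle L(W)\sum_j2^j\ch_j(\HH^+-\HH^-),\ [W]\Big\rangle.
\end{equation}
Here $L(W)=1+\cdots$ is Hirzebruch's class.

A representation $\Gamma\to\Sp(2n,\RR)$ gives a flat symplectic bundle on $B\Gamma$. Let $\xi$ be this bundle with a compatible complex structure. The complexification of the flat bundle is flat hermitian of rank $2n$, with definite summands $\xi$ and $\bar\xi$. For any Lagrangian $l$, the group cocycle $(g,h)\mapsto\tau(l,gl,ghl)$ represents $\pm4c_1(\xi)$ in $H^2(\Gamma;\RR)$ \cite{Tu,BG}.

\begin{lemma}\label{lem:double}
Every split $\rho\colon F\to\Sp(2n,\RR)$ extends to a representation of $\Gamma_w$ for which
$$|\langle4c_1(\xi),\alpha_w\rangle|=8n\,|\rot_\rho(w)|.$$
\end{lemma}

\begin{proof}
Let $l,l'$ be transverse Lagrangians preserved by $\rho(w)$. Let $\kappa$ act as $1$ on $l$ and as $-1$ on $l'$. Then $\kappa$ reverses the sign of $\omega$ and commutes with $\rho(w)$. So $\rho$ on the first copy of $F$ and $\kappa\rho\kappa$ on the second define a symplectic representation of $\Gamma_w$. Put $c(g,h)=\tau(l,gl,ghl)$. Since $\kappa l=l$, the restrictions of $c$ to the two copies of $F$ are negatives of each other.

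Choose an integral $2$-chain $b$ in the bar complex of $F$ with boundary $[w]$. The difference of its two copies represents $\pm\alpha_w$. By \eqref{primitive}, $\langle c,b\rangle=-f_{\rho,l}(w)$ on the first copy, so $|\langle c,\alpha_w\rangle|=2|f_{\rho,l}(w)|$. As $w$ fixes $l$, the function $f_{\rho,l}$ is additive on the powers of $w$. Hence $f_{\rho,l}(w)=4n\rot_\rho(w)$, by Lemma \ref{lem:rot}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Morse}.}
Each $B\Gamma_{w_i}$ can be taken $2$-dimensional. By the K\"unneth theorem, $\phi_*[W]=d\,\alpha_{w_1}\times\cdots\times\alpha_{w_k}$ for some integer $d$.

By Theorem \ref{thm:all} and the definition of $\lambda$, there are split representations $\rho_i$, of dimensions $2n_i$, with $\rot_{\rho_i}(w_i)\geq\scl(w_i)/\lambda(w_i)$. Extend them by Lemma \ref{lem:double}. Let $\HH$ be the tensor product of the complexified flat bundles, pulled back to $W$. In $K$-theory, $\HH^+-\HH^-$ is, up to sign, the pull-back of $\prod_i(\xi_i-\bar\xi_i)$. The Chern character of $\xi_i-\bar\xi_i$ begins with $2c_1(\xi_i)$. So only the term $j=k$ contributes to \eqref{twisted}, and the signature has absolute value
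$$|d|\prod_i|\langle4c_1(\xi_i),\alpha_{w_i}\rangle|=|d|\prod_i8n_i\rot_{\rho_i}(w_i).$$
If a Morse function has $h$ critical points of index $k$, then $\dim H^k(W;\HH)\leq h\prod_i2n_i$. Therefore
\begin{equation}\label{handles}
h\geq|d|\prod_i\frac{4\scl(w_i)}{\lambda(w_i)}.
\end{equation}

It remains to estimate the norm. If $w^j$ is a product of $g$ commutators, then doubling a surface of genus $g$ with one boundary component represents $\pm j\alpha_w$ by a closed surface of genus $2g$. Its simplicial volume is $8g-4$, so $\|\alpha_w\|_1\leq8\scl(w)$. The standard subdivision of a product of $k$ triangles has $(2k)!/2^k$ simplices. Hence
$$\|\phi_*[W]\|_1\leq|d|\,\frac{(2k)!}{2^k}\prod_i8\scl(w_i)=(2k)!\,|d|\prod_i4\scl(w_i).$$
Comparing with \eqref{handles} completes the proof. \qed

\begin{thebibliography}{MTW}
\bibitem[At]{At} M. Atiyah. ``The signature of fibre-bundles.'' {\it Global Analysis (Papers in Honor of K. Kodaira),} 73--84. Tokyo: Univ. Tokyo Press, 1969.
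\bibitem[Ba]{Ba} C. Bavard. ``Longueur stable des commutateurs.'' Enseign. Math. {\bf 37} (1991), 109--150.
\bibitem[BG]{BG} J. Barge and \'E. Ghys. ``Cocycles d'Euler et de Maslov.'' Math. Ann. {\bf 294} (1992), 235--265.
\bibitem[Bi]{Bi} P. Biane. ``Free hypercontractivity.'' Comm. Math. Phys. {\bf 184} (1997), 457--474.
\bibitem[BIW]{BIW} M. Burger, A. Iozzi, and A. Wienhard. ``Surface group representations with maximal Toledo invariant.'' Ann. of Math. {\bf 172} (2010), 517--566.
\bibitem[Br]{Br} R. Brooks. ``Some remarks on bounded cohomology.'' {\it Riemann Surfaces and Related Topics,} 53--63. Ann. of Math. Studies 97. Princeton: Princeton Univ. Press, 1981.
\bibitem[Ca]{Ca} D. Calegari. ``Faces of the scl norm ball.'' Geom. Topol. {\bf 13} (2009), 1313--1336.
\bibitem[CW1]{CW1} D. Calegari and A. Walker. ``Ziggurats and rotation numbers.'' J. Mod. Dyn. {\bf 5} (2011), 711--746.
\bibitem[CW2]{CW2} D. Calegari and A. Walker. ``Random rigidity in the free group.'' Geom. Topol. {\bf 17} (2013), 1707--1744.
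\bibitem[DH]{DH} A. Duncan and J. Howie. ``The genus problem for one-relator products of locally indicable groups.'' Math. Z. {\bf 208} (1991), 225--237.
\bibitem[EM]{EM} P. Erd\H os and J. W. Moon. ``On sets of consistent arcs in a tournament.'' Canad. Math. Bull. {\bf 8} (1965), 269--271.
\bibitem[Gr]{Gr} M. Gromov. ``Positive curvature, macroscopic dimension, spectral gaps and higher signatures.'' {\it Functional Analysis on the Eve of the 21st Century, II,} 1--213. Progress in Math. 132. Boston: Birkh\"auser, 1996.
\bibitem[Lu]{Lu} G. Lusztig. ``Novikov's higher signature and families of elliptic operators.'' J. Differential Geom. {\bf 7} (1972), 229--256.
\bibitem[LV]{LV} G. Lion and M. Vergne. {\it The Weil Representation, Maslov Index and Theta Series.} Progress in Math. 6. Boston: Birkh\"auser, 1980.
\bibitem[Me]{Me} W. Meyer. {\it Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln.} Bonner Math. Schriften 53, 1972.
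\bibitem[Mi]{Mi} J. Milnor. ``On the existence of a connection with curvature zero.'' Comment. Math. Helv. {\bf 32} (1958), 215--223.
\bibitem[MTW]{MTW} F. Manin, B. Tshishiku, and S. Weinberger. ``Morse complexity of homology classes.'' Preprint, 2026, arXiv:2607.20259.
\bibitem[Sh]{Sh} R. Sharp. ``Local limit theorems for free groups.'' Math. Ann. {\bf 321} (2001), 889--904.
\bibitem[Sp]{Sp} R. Speicher. ``A non-commutative central limit theorem.'' Math. Z. {\bf 209} (1992), 55--66.
\bibitem[Th]{Th} T. Thomas. ``The Maslov index as a quadratic space.'' Math. Res. Lett. {\bf 13} (2006), 985--999.
\bibitem[Tu]{Tu} V. Turaev. ``A cocycle for the symplectic first Chern class and the Maslov index.'' Funct. Anal. Appl. {\bf 18} (1984), 35--39.
\bibitem[Wo]{Wo} J. Wood. ``Bundles with totally disconnected structure group.'' Comment. Math. Helv. {\bf 46} (1971), 257--273.
\end{thebibliography}
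\end{document}
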